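\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\sD{{\mathcal D}}\def\sF{{\mathcal F}}\def\sG{{\mathcal G}}
\def\sH{{\mathcal H}}\def\sK{{\mathcal K}}\def\sP{{\mathcal P}}
\def\sS{{\mathcal S}}\def\sV{{\mathcal V}}\def\sY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\def\wt{\widetilde}\def\wh{\widehat}\def\ol{\overline}
\def\1{{\mathbf 1}}\def\eps{\varepsilon}

\begin{document}

\title[Hedging in the Sub-Diffusive Black--Scholes Model]{Hedging in the Sub-Diffusive Black--Scholes Model: Necessary and Sufficient Conditions}
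\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Chen showed that in their sub-diffusive Black--Scholes model with bounded coefficients, claims in $L^p$ with $p>2$ have locally risk-minimizing strategies.
For every $1<p<\infty$, and with no bound on the coefficients, we give a necessary and sufficient condition for all claims in $L^p$ to have a F\"ollmer--Schweizer decomposition in $L^p$.
The condition is a reverse H\"older inequality with a boundary term, and it applies to general continuous price processes.
It is strictly weaker than the classical inequality, which characterizes existence together with uniqueness.
Under the hypotheses of Zhang and Chen, every square-integrable claim has a unique optimal strategy.
For driftless subordinators we find the critical growth rate of the market price of risk near maturity.
At this rate existence fails for exactly one exponent $p$, and for smaller exponents every real number is the initial value of a decomposition.
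We also give exact conditions for the existence and for the uniqueness of the structure-preserving change of measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

In an incomplete market, the seller of a contingent claim cannot in general remove all risk by trading.
F\"ollmer and Schweizer \cite{FS} proposed to split the claim into a constant, a gain from trading, and a martingale orthogonal to the noise in the stock prices.
This decomposition produces a replicating strategy that is mean self-financing and minimizes the local risk \cite{Sch}.
It is therefore a basic problem to decide in which markets every claim has such a decomposition.

Markets whose prices stand still for random periods are a natural class of incomplete markets.
Magdziarz \cite{Mag} modeled these periods by an inverse stable subordinator.
Zhang and Chen \cite{ZC} allowed a general subordinator and adapted coefficients.
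In their model, the discounted price of a single stock satisfies
$$
d\wh\sS_t=\wh\sS_t\,\sigma_t\,\big(dB_{\ell_t}+\theta_t\,d\ell_t\big),\qquad \ell_t:=L_{(t-a)^+}.
$$
Here $L$ is the inverse of a strictly increasing subordinator $S$ with drift $\kappa$ and L\'evy measure $\nu$, $B$ is an independent Brownian motion, and $\theta$ is the market price of risk.
We treat several stocks below. Fix a maturity $T>a\geq0$ and put
\begin{equation}\label{e:M}
N_t:=\int_0^t\theta_s\cdot dB_{\ell_s},\qquad K_t:=\int_0^t|\theta_s|^2\,d\ell_s,\qquad M_t:=\exp\big(-N_t-\tfrac12K_t\big).
\end{equation}
Under Novikov's condition, the measure $\QQ^*$ with density $M$ removes the drift and keeps the law of the sub-diffusion $B_\ell$ \cite[Theorem 3.1]{ZC}.
If the coefficients are bounded and the volatility is uniformly elliptic, then every claim that lies in $L^p$ for some $p>2$ has a square-integrable decomposition, and hence an optimal strategy \cite[Theorem 5.4 and Proposition 5.5]{ZC}.

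We next recall what is known for general continuous price processes.
Let $q:=p/(p-1)$. The reverse H\"older inequality is
\begin{equation}\label{e:R}
\EE\big[M_T^q\mid\sF_t\big]\leq C\,M_t^q\quad\text{for } t\in[0,T].
\end{equation}
Monat and Stricker \cite{MS} decomposed all square-integrable claims when $K_T$ is bounded.
Delbaen, Monat, Schachermayer, Schweizer and Stricker \cite{DMSSS} proved that all square-integrable claims have a \emph{unique} decomposition, depending continuously on the claim, if and only if $M$ is a martingale satisfying \eqref{e:R} with $q=2$.
See \cite{CKS} for processes with jumps and \cite{DT} for $L^p$ solutions of linear backward equations under reverse H\"older conditions.
Other work treats unbounded coefficients in weighted spaces \cite{ZLHF}, or shows that a non-integrable driver can lead to no solution or to many \cite{JR}.
We know of no earlier characterization of existence alone. As we shall see, existence can hold when \eqref{e:R} fails.

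\medskip

Our results are the following.
\begin{enumerate}
\item[(i)] Let $1<p<\infty$, and assume nothing about $\theta$ except $K_T<\infty$.
Our main result, Theorem \ref{T:main}, states that every claim in $L^p$ has a decomposition in $L^p$ if and only if there is a constant $C$ such that
$$
\EE\big[M_T^q\1_{\{\tau=T\}}\mid\sF_\varrho\big]\leq C\Big(M_\varrho^q+\EE\big[M_\tau^q\1_{\{\tau<T\}}\mid\sF_\varrho\big]\Big)
$$
for all stopping times $\varrho\leq\tau\leq T$ with $K_\tau$ bounded.
Equivalently, $GM^q$ is a local martingale for some bounded process $G$ with $G_T=1$, which may take negative values.
The proof works for any continuous local martingale $N$ in any filtration.

\item[(ii)] When the criterion holds, either the decomposition is unique and its value is given by $\QQ^*$, or every real number is the initial value of a decomposition of every claim (Theorem \ref{T:dich}).

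\item[(iii)] For bounded $\theta$, existence and uniqueness hold for all $1<p<\infty$ (Corollary \ref{C:bdd}). This includes the endpoint $p=2$ not covered in \cite{ZC}.
More generally, with $w(x):=\nu((x,\infty))$, they hold if $|\theta_t|^2\leq k+c\,w(T-t)$ and $cp<2(p-1)^2$ (Theorem \ref{T:suff}).

\item[(iv)] The last condition is sharp for every driftless subordinator.
If $|\theta_t|^2=c\,w(T-t)$, then existence fails exactly when $cp=2(p-1)^2$, and uniqueness fails exactly when $cp>2(p-1)^2$ (Theorem \ref{T:tri}).

\item[(v)] Theorem \ref{T:G} replaces Novikov's condition in the structure-preserving Girsanov theorem by a necessary and sufficient one.
Theorem \ref{T:U} determines when $\QQ^*$ is the only martingale measure for the natural filtration that keeps the law of the sub-diffusion.
This is not always so, even for bounded $\theta$, and hence \cite[Theorem 3.12]{ZC} needs an additional hypothesis.
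\end{enumerate}

\medskip

Section \ref{S:2} introduces the filtrations and proves some estimates for the clock $\ell$.
Section \ref{S:3} deals with changes of measure.
The criterion is proved in Section \ref{S:4}, and Section \ref{S:5} applies it to sub-diffusive markets.

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $V^*:=\sup_{t\leq T}|V_t|$, and $[V]$ for the quadratic variation, with $[V]_0=0$.
Semimartingales are taken right-continuous with left limits (rcll).
We always have $1<p<\infty$ and
$$
q:=\frac p{p-1},\qquad \gamma:=\frac{q(q-1)}2=\frac p{2(p-1)^2}.
$$
The value of a constant $C$ may change from line to line.

\section{Preliminaries}\label{S:2}

Let $B$ be a standard Brownian motion in $\RR^d$, and let $S$ be an independent, strictly increasing subordinator with Laplace exponent $\phi$.
Its inverse $L_t:=\inf\{u>0:S_u>t\}$ is continuous. We set $X_t:=B_{\ell_t}$.

\subsection{Filtrations and time change}

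Let $\{\sG_u\}$ be the augmented filtration of $(B,S)$, and let $\wt\sG_u:=\sG_u\vee\sigma(S)$.
Let $\{\sF_t\}_{t\leq T}$ be the usual augmentation of the filtration generated by $\{X_t;\,t\leq T\}$. Then
$$
\sF_t\ \subset\ \ol\sF_t:=\sG_{\ell_t}\ \subset\ \wt\sF_t:=\wt\sG_{\ell_t}.
$$
In each of these filtrations $X$ is a continuous martingale with $[X^i,X^j]=\delta_{ij}\ell$.
The $\sigma$-field $\sF_0$ is trivial, while $\wt\sF_0=\sigma(S)$ up to null sets.
By \cite[Theorem 3.4]{ZC}, every element of $L^2(\wt\sF_T)$ is the sum of an $\wt\sF_0$-measurable variable and a stochastic integral of $X$.
By localization, the same representation holds for every $\{\wt\sF_t\}$-local martingale.

Let $\theta$ be an $\RR^d$-valued $\{\sF_t\}$-predictable process with $K_T<\infty$ a.s., extended by zero after $T$.
Since $\ell$ is continuous, progressively measurable coefficients would give nothing more general.
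Put $\wh\theta_u:=\theta_{a+S_{u-}}$ for $u>0$.
Since $\{a+S_{u-}>t\}=\{u>\ell_t\}$, a monotone class argument shows that $\wh\theta$ is $\{\sG_u\}$-predictable, vanishes after $\ell_T$, and satisfies
\begin{equation}\label{e:tc}
N_t=\int_0^{\ell_t}\wh\theta_u\cdot dB_u,\qquad K_t=\int_0^{\ell_t}|\wh\theta_u|^2\,du,\qquad \int_0^t\theta_s\,d\ell_s=\int_0^{\ell_t}\wh\theta_u\,du .
\end{equation}

\subsection{Estimates for the inverse subordinator}

Define
$$
\Lambda_t:=\int_0^t w(T-s)\,d\ell_s,\qquad t\in[0,T].
$$
We will see that $\Lambda$ compensates the jump by which $S$ passes the level $T-a$.
The exponential law in (iii) below is an instance of a classical property of compensators.

\begin{lemma}\label{L:clock}
\begin{enumerate}
\item[\rm(i)] Let $t\leq T$ and $\alpha\geq0$. Then $\EE[\ell_T-\ell_t\mid\ol\sF_t]\leq\EE[L_{T-a}]$ and
$$
\EE\big[e^{\alpha(\ell_T-\ell_t)}\mid\ol\sF_t\big]\leq\EE\big[e^{\alpha L_{T-a}}\big]<\infty .
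$$
\item[\rm(ii)] For every real $\alpha\neq1$ there is a bounded rcll process $G^\alpha$ such that $G^\alpha e^{\alpha\Lambda}$ is an $\{\ol\sF_t\}$-local martingale of finite variation. If $\kappa=0$, then $G^\alpha_T=1$.
\item[\rm(iii)] For $0\leq\alpha<1$ we have $\EE[e^{\alpha(\Lambda_T-\Lambda_t)}\mid\ol\sF_t]\leq1/(1-\alpha)$.
If $\kappa=0$, then $\Lambda_T$ is exponentially distributed with mean $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subordinator $S_{\ell_t+\cdot}-S_{\ell_t}$ is a copy of $S$ independent of $\ol\sF_t$.
If $L'$ is its inverse, then $\ell_T-\ell_t\leq L'_{T-a}$.
Moreover, $\PP(L_x>u)\leq e^{\lambda x-u\phi(\lambda)}$ for all $\lambda>0$, and $\phi(\infty)=\infty$ because $S$ is strictly increasing.

(ii) Let $\wh I_u$ be the number of $s\leq u$ with $S_{s-}\leq T-a<S_s$. The only possible such time is $s=\ell_T$.
By the compensation formula, $\wh I_u-\int_0^{u\wedge\ell_T}w(T-a-S_s)\,ds$ is a uniformly integrable $\{\sG_u\}$-martingale.
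Hence, with $I_t:=\wh I_{\ell_t}$, the process $I-\Lambda$ is an $\{\ol\sF_t\}$-martingale.
Also $I\in\{0,1\}$, $I_0=0$, and $I=0$ holds $d\Lambda$-a.e. Set
$$
g:=\frac1{1-\alpha},\qquad G^\alpha:=I+g\,(1-I).
$$
Since $\alpha g=g-1$, we get $d(G^\alpha e^{\alpha\Lambda})=(1-g)\,e^{\alpha\Lambda}\,d(I-\Lambda)$.
A driftless subordinator a.s.\ passes a fixed positive level by a jump \cite[Theorem III.4]{Ber}. So $I_T=1$ when $\kappa=0$.

(iii) For $0\leq\alpha<1$ we have $1\leq G^\alpha\leq g$, and $G^\alpha e^{\alpha\Lambda}$ is a supermartingale. This gives the bound.
For $\alpha<0$ it is a bounded martingale, so $\EE[e^{\alpha\Lambda_T}]=1/(1-\alpha)$ when $\kappa=0$.
\end{proof}

\section{Changes of measure for sub-diffusions}\label{S:3}

In this section we study measures that remove the drift from
$$
Y_t:=X_t+\int_0^t\theta_s\,d\ell_s=Z_{\ell_t},\qquad\text{where } Z_u:=B_u+\int_0^u\wh\theta_s\,ds .
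$$

\subsection{Existence of the structure-preserving measure}

\begin{theorem}\label{T:G}
There is a probability measure $\QQ\sim\PP$ on $\wt\sF_T$ under which $Y$ is an $\{\wt\sF_t\}_{t\leq T}$-local martingale if and only if $\EE[M_T]=1$.
In that case, under $d\QQ^*:=M_T\,d\PP$, the subordinator $S$ keeps its law and $Z$ is a $\{\wt\sG_u\}$-Brownian motion independent of $S$.
No other such $\QQ$ keeps the law of $S$.
The condition $\EE[M_T]=1$ holds whenever $\EE[e^{K_T/2}\mid S]<\infty$ a.s.
\end{theorem}

\begin{proof}
Suppose that $\EE[M_T]=1$. By \eqref{e:tc},
$$
\wh M_u:=\exp\Big(-\int_0^u\wh\theta_s\cdot dB_s-\frac12\int_0^u|\wh\theta_s|^2\,ds\Big)
$$
is a uniformly integrable $\{\wt\sG_u\}$-martingale with $\wh M_0=1$ and $\wh M_\infty=M_T$.
Thus $\QQ^*=\PP$ on $\wt\sG_0\supset\sigma(S)$.
By Girsanov's theorem, $Z$ is a $\{\wt\sG_u\}$-Brownian motion under $\QQ^*$, so it is independent of $\wt\sG_0$.
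Hence $Y=Z_\ell$ is an $\{\wt\sF_t\}$-martingale under $\QQ^*$.

Conversely, let $D$ be the density process of $\QQ$. Write $D=D_0+\int\beta\cdot dX$.
Girsanov's theorem forces $\beta=-D\theta$, $d\ell\otimes d\PP$-a.e., and so $D=D_0M$.
Then $1=\EE\big[D_0\,\EE[M_T\mid\wt\sF_0]\big]$.
Since $D_0>0$, $\EE[D_0]=1$ and $\EE[M_T\mid\wt\sF_0]\leq1$, we get $\EE[M_T]=1$.
If $S$ keeps its law under $\QQ$, then $D_0=1$.

For the last assertion, let $A_n:=\{\EE[e^{K_T/2}\mid S]\leq n\}\in\wt\sF_0$.
Novikov's criterion applied to $\1_{A_n}N$ gives $\EE[M_T\1_{A_n}]=\PP(A_n)$. Now let $n\to\infty$.
\end{proof}

\subsection{Uniqueness in the natural filtration}

Assume that $\EE[M_T]=1$, and write $\EE^*$ for the expectation under $\QQ^*$.
Let $\sP$ be the set of probability measures $\QQ\sim\PP$ on $\sF_T$ under which $\{Y_t;\,t\leq T\}$ is an $\{\sF_t\}$-local martingale with the $\PP$-law of $\{X_t;\,t\leq T\}$.
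By Theorem \ref{T:G}, $\QQ^*\in\sP$. Let $\sY$ be the $\sigma$-field generated by $\{Y_t;\,t\leq T\}$ and the null sets.

\begin{theorem}\label{T:U}
We have $\sP=\{\QQ^*\}$ if and only if $\nu=0$ or $\sY=\sF_T$.
\end{theorem}

\begin{proof}
If $\sY=\sF_T$, the law of $Y$ determines $\QQ$. If $\nu=0$, then $\sF_t=\wt\sF_t$ and Theorem \ref{T:G} applies.
Suppose now that $\nu\neq0$ and $\sY\neq\sF_T$.

Since $\ell=[Y^1]$ and $X=B_\ell$, there are $u>0$ and $i$ such that
$$
h_0:=\pi^{-1}\arctan(B^i_u)\,\1_A,\qquad A:=\{u<\ell_T\}=\{S_u<T-a\},
$$
is not $\sY$-measurable. It is $\sF_T$-measurable, because $B_u=X_{a+S_u}$.
Let $\sY_u:=\sigma(Z_s,S_s;\,s\leq u)\subset\sG_u$.
On $A$, these variables can be recovered from $\{Y_t;\,t\leq T\}$, since $a+S_s=\inf\{t:\ell_t>s\}$ and $Z_s=Y_{a+S_s}$.
Therefore $h:=h_0-\EE^*[h_0\mid\sY_u]$ is nonzero, vanishes off $A$, and is measurable for both $\sG_u$ and $\sF_T$. Also $|h|\leq1$.

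The density of $\QQ^*$ on $\wt\sG_u$ is $\wh M_u$, which is $\sG_u$-measurable.
So under $\QQ^*$ the increments of $S$ after $u$ are independent of $\sG_u$.
Those of $Z$ are independent of $\wt\sG_u$. It follows that $\EE^*[h\mid Z,S]=\EE^*[h\mid\sY_u]=0$.
Put $\psi(x):=\EE[e^{-L_x}]$ and
$$
f:=\big(e^{u-\ell_T}-\psi(T-a-S_u)\big)\1_A .
$$
Then $|f|\leq1$, $f$ is measurable for both $\sigma(S)$ and $\sF_T$, and $\EE^*[f\mid\sG_u]=0$.
Since $\nu\neq0$, each $S_r$ with $r>0$ is unbounded, so $L_x$ is not a constant for any $x>0$.
Thus $\EE^*[f^2\mid\sG_u]>0$ on $A$, and $hf$ is nonzero.

Let $d\QQ:=(1+\frac12hf)\,d\QQ^*$. This measure differs from $\QQ^*$ on $\sF_T$.
As $\EE^*[hf\mid Z,S]=0$, the law of $(Z,S)$ is the same under $\QQ$ and $\QQ^*$.
As $\EE^*[hf\mid\sG_u]=0$, the two measures agree on $\sG_u$, so $Z$ is a $(\QQ,\{\sG_s\})$-martingale on $[0,u]$.
It is also one on $[u,\infty)$, because $hf$ is $\wt\sG_u$-measurable.
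Hence $Y=Z_\ell$ is a continuous $\QQ$-local martingale for $\{\ol\sF_t\}$, and so for $\{\sF_t\}$. Thus $\QQ\in\sP$.
\end{proof}

\begin{example}\label{E:T}
We use Tsirelson's drift \cite{Ts}. Let $d=1$ and $t_k:=2^k$ for $k\leq0$.
Let $F_k$ be the fractional part of $(B_{t_k}-B_{t_{k-1}})/(t_k-t_{k-1})$, and put
$$
b_u:=\sum_{k\leq-1}F_k\1_{(t_k,t_{k+1}]}(u),\qquad \theta_t:=-b_{\ell_t}.
$$
Then $\theta$ is $\{\sF_t\}$-predictable and $|\theta|\leq1$.
Let $\QQ'$ have density $\exp(\int_0^1b\,dB-\frac12\int_0^1b^2\,du)$.
Under $\QQ'$, the process $Z':=B-\int_0^\cdot b\,du$ is a Brownian motion and $S$ is independent of $B$.
Each $F_k$ is uniform on $[0,1]$ and independent of $Z'$ \cite[Proposition IX.3.6]{RY}, hence of $(Z',S)$.
Now $Y=Z'_\ell$ on $[0,T]$.
If $\PP(\ell_T>t_k)>0$, then $F_k\1_{\{\ell_T>t_k\}}$ is $\sF_T$-measurable but not $\sY$-measurable.
So $\sP\neq\{\QQ^*\}$ whenever $\nu\neq0$.
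\end{example}

\begin{remark}
The measure $\QQ$ constructed in Theorem \ref{T:U} keeps the law and the martingale property of $Y$ on all of $[0,\infty)$.
So Example \ref{E:T} contradicts \cite[Theorem 3.12]{ZC}.
The proof given there uses a Markov property relative to the filtration of $X$, whereas equality of laws gives it only relative to the filtration of the transformed process.
Uniqueness in the enlarged filtration \cite[Theorem 3.8]{ZC} is not affected.
\end{remark}

\section{Spot market and the F\"ollmer--Schweizer decomposition}\label{S:4}

\subsection{Stock prices and value processes}\label{S:4.1}

All prices and claims are discounted. The $d$ stock prices are positive and satisfy
$$
d\wh\sS^{(i)}_t=\wh\sS^{(i)}_t\Big(\bar\mu_i(t)\,d\ell_t+\sum_{j=1}^d\sigma_{ij}(t)\,dX^j_t\Big),\qquad 1\leq i\leq d .
$$
We assume only that the coefficients are $\{\sF_t\}$-predictable, that $\sigma(t)$ is invertible, and that $\int_0^T(|\sigma|^2+|\theta|^2)\,d\ell<\infty$ a.s., where $\theta:=\sigma^{-1}\bar\mu$.
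For a predictable portfolio $\xi$, put $\beta:=\sigma^{tr}\,{\rm diag}(\wh\sS)\,\xi$. Then $\xi\cdot d\wh\sS=\beta\cdot dX+\beta\cdot\theta\,d\ell$.

\begin{definition}\label{D:FS}
A \emph{F\"ollmer--Schweizer decomposition in $L^p$} of $H\in L^p(\sF_T)$ is a representation
$$
H=H_0+\int_0^T\xi_t\cdot d\wh\sS_t+O_T,
$$
where $H_0\in\RR$, $O$ is a martingale with $O_0=0$ and $[O,X]\equiv0$, and
$$
\Big(\int_0^T|\beta|^2\,d\ell\Big)^{1/2}+\int_0^T|\beta\cdot\theta|\,d\ell+[O]_T^{1/2}\in L^p .
$$
Its value process is $V_t:=H_0+\int_0^t\xi\cdot d\wh\sS+O_t$.
\end{definition}

Holding $\xi_t$ shares and $V_t-\xi_t\cdot\wh\sS_t$ bonds replicates $H$ with cost process $H_0+O$.
For $p=2$, the strategies obtained in this way are exactly the \emph{optimal} ones of \cite{FS,ZC}, namely those whose cost is a square-integrable martingale orthogonal to $X$.

For the rest of this section we work more generally.
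Let $\{\sH_t\}_{t\leq T}$ be any filtration satisfying the usual conditions, and let $N$ be any continuous local martingale with $N_0=0$.
Put $K:=[N]$ and $M:=\exp(-N-K/2)$.
Call a semimartingale $V$ a \emph{value process} if $V-V_0-[V,N]$ is a local martingale.
By It\^o's formula, this holds if and only if $MV-V_0$ is a local martingale. Define
$$
\rho(V):=|V_0|+[V]_T^{1/2}+\int_0^T\big|d[V,N]_t\big| ,
$$
and let $\sV^p$ be the space of value processes with $\|V\|_{\sV^p}:=\|\rho(V)\|_p<\infty$.
By the Burkholder--Davis--Gundy (BDG) inequality, $\|V^*\|_p\leq C\|V\|_{\sV^p}$.
The space $\sV^p$ is complete. Indeed, the martingale parts of a Cauchy sequence converge, and the Kunita--Watanabe inequality and Fatou's lemma take care of the last term of $\rho$.

In the sub-diffusive market, every local martingale starting from $0$ can be written uniquely as $\int\beta\cdot dX+O$ with $[O,X]\equiv0$ \cite{AS}. Its covariation with $N$ is $\int\beta\cdot\theta\,d\ell$.
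Hence \emph{the decompositions of $H$ in $L^p$ correspond one-to-one to the processes $V\in\sV^p$ with $V_T=H$.}
The same is true for any continuous price process $\wh\sS_0+J+\int d\langle J\rangle\,\lambda$ with martingale part $J$ for which $N:=\int\lambda\cdot dJ$ exists.

We will use the following facts repeatedly. If $K_\tau$ is bounded, then $\sup_{t\leq\tau}M_t$ has all moments, and for every $s\in\RR$ the process $M^se^{-s(s-1)K/2}$ stopped at $\tau$ is a martingale.

\subsection{A criterion for existence}

\begin{theorem}\label{T:main}
For $1<p<\infty$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Every $H\in L^p(\sH_T)$ is the terminal value of some $V\in\sV^p$.
\item[\rm(b)] There is a constant $C$ such that for all stopping times $\varrho\leq\tau\leq T$ with $K_\tau$ bounded,
$$
\EE\big[M_T^q\1_{\{\tau=T\}}\mid\sH_\varrho\big]\leq C\Big(M_\varrho^q+\EE\big[M_\tau^q\1_{\{\tau<T\}}\mid\sH_\varrho\big]\Big).
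$$
\item[\rm(c)] There is a bounded rcll process $G$ with $G_T=1$ such that $GM^q$ is a local martingale.
\end{enumerate}
\end{theorem}

Condition (c) says that $G+\gamma\int G\,dK-q[G,N]$ is a local martingale.
Chikvinidze and Mania \cite{CM} characterized \eqref{e:R} by the existence of a bounded \emph{positive} solution of this equation.
The theorem shows that dropping the sign corresponds to dropping uniqueness.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)} and {\rm(c)$\Rightarrow$(b)}]
Assume (a). By the open mapping theorem, $V$ can be chosen with $\|V^*\|_p\leq C\|H\|_p$.
Let $A\in\sH_\varrho$ and $H:=M_T^{q-1}\1_{A\cap\{\tau=T\}}$.
Then $m:=\EE[M_T^q\1_{A\cap\{\tau=T\}}]=\|H\|_p^p$ is finite.
The process $MV$ stopped at $\tau$ is a martingale, so
$$
m=\EE[\1_AM_\varrho V_\varrho]-\EE[\1_{A\cap\{\tau<T\}}M_\tau V_\tau]
\leq Cm^{1/p}\big(\|\1_AM_\varrho\|_q+\|\1_{A\cap\{\tau<T\}}M_\tau\|_q\big).
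$$
Since $A$ is arbitrary, (b) follows.

Assume (c). Then $GM^q$ stopped at $\tau$ is a martingale, so the left side of (b) equals
$G_\varrho M_\varrho^q-\EE[G_\tau M_\tau^q\1_{\{\tau<T\}}\mid\sH_\varrho]$.
\end{proof}

To prove the converse implications, we cut $[0,T]$ into blocks on which $K$ grows little.
Let $c_p$ be a constant such that $\|[\mu]_T^{1/2}\|_p\leq c_p\|\mu^*\|_p$ for all local martingales $\mu$ with $\mu_0=0$.
Fix $\delta\in(0,1]$ with $c_p\sqrt\delta\leq1/2$. Let $T_0:=0$ and
$$
T_n:=\inf\{t:K_t>n\delta\}\wedge T\ \ (n\geq1),\qquad \sK_n:=\sH_{T_n},\qquad \zeta:=\min\{n:T_n=T\}.
$$
Then $1\leq\zeta<\infty$ a.s., $K_{T_n}=n\delta\wedge K_T$, and $\{n\leq\zeta\}\in\sK_{n-1}$ for $n\geq1$.
The next lemma collects three standard estimates. The third is a form of the Carleson embedding theorem.

\begin{lemma}\label{L:std}
\begin{enumerate}
\item[\rm(i)] Let $n\geq1$. Let $W$ be a value process with $W_{T_n}\in L^p$ and $M_tW_t=\EE[M_{T_n}W_{T_n}\mid\sH_t]$ on $\{T_{n-1}\leq t\leq T_n\}$. Then
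$$
\Big\|\sup_{T_{n-1}\leq t\leq T_n}|W_t|\Big\|_p+\Big\|\big([W]_{T_n}-[W]_{T_{n-1}}\big)^{1/2}\Big\|_p\leq C\|W_{T_n}\|_p .
$$
\item[\rm(ii)] Let $h_n\geq0$ be $\sK_n$-measurable, and let $R_n\geq0$ satisfy $\EE[R_n^{2p}\mid\sK_n]\leq C_1$. Then
$\|\sum_nh_nR_n\|_p\leq C\,C_1^{1/(2p)}\|\sum_nh_n\|_p$.
\item[\rm(iii)] Let $h_n$ be as in {\rm(ii)}, and let $E_n\in\sK_n$ satisfy $\EE[\sum_{n\geq k}\1_{E_n}\mid\sK_k]\leq C_1$ for all $k$. Then
$\|\sum_nh_n\1_{E_n}\|_p\leq p\,C_1^{1/q}(\sum_n\EE[h_n^p])^{1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $r\in(1,p)$. On the block, H\"older's inequality gives $|W_t|\leq C\,\EE[|W_{T_n}|^r\mid\sH_t]^{1/r}$.
Doob's inequality then bounds the supremum, which we call $W^\sharp$.
Let $y$ be the square root of the increment of $[W]$ over the block.
The variation of $[W,N]$ on the block is at most $\sqrt\delta\,y$. Hence
$\|y\|_p\leq c_p(2\|W^\sharp\|_p+\sqrt\delta\,\|y\|_p)$.
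The same inequality holds if we stop when the increment of $[W]$ first exceeds $k$, and then $y\leq\sqrt k+2W^\sharp\in L^p$.
Absorb the last term and let $k\to\infty$.

(ii) Let $\Psi\geq0$ with $\|\Psi\|_q=1$, and let $r:=2p/(2p-1)<q$. Then
$$
\EE\Big[\Psi\sum_nh_nR_n\Big]\leq C_1^{1/(2p)}\,\EE\Big[\sup_k\EE[\Psi^r\mid\sK_k]^{1/r}\sum_nh_n\Big].
$$
Apply H\"older's inequality, and Doob's inequality in $L^{q/r}$.

(iii) With $\Psi$ as before, put $\Psi_n:=\max_{k\leq n}\EE[\Psi\mid\sK_k]^q$ and $\Psi_{-1}:=0$. By H\"older's inequality,
$\EE[\Psi\sum_nh_n\1_{E_n}]\leq(\sum_n\EE[h_n^p])^{1/p}(\sum_n\EE[\Psi_n\1_{E_n}])^{1/q}$. Moreover,
$$
\sum_n\EE[\Psi_n\1_{E_n}]=\sum_k\EE\Big[(\Psi_k-\Psi_{k-1})\sum_{n\geq k}\1_{E_n}\Big]\leq C_1\EE\big[\sup_n\Psi_n\big]\leq C_1p^q .\qedhere
$$
\end{proof}

\subsection{Construction of a value process by duality}

We read (b) as an isoperimetric inequality on $\{0,1,2,\dots\}\times\Omega$.
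The passage from it to a Poincar\'e inequality is the level set argument of Maz'ya and Cheeger \cite{Ch}.

\begin{lemma}\label{L:dual}
Assume {\rm(b)}. Then {\rm(c)} holds. Moreover, every $H\in L^p(\sH_T)$ is the terminal value of a value process $V$ such that $MV$ stopped at each $T_n$ is a martingale and
\begin{equation}\label{e:lp}
\sum_{n\geq0}\EE\big[|V_{T_n}|^p\1_{\{n\leq\zeta\}}\big]\leq C\,\|H\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $m_n:=M_{T_n}^q$. Since $M^qe^{-\gamma K}$ is a martingale on each block, on $\{n<\zeta\}$ we have
$m_n\leq\EE[e^{-\gamma\delta}m_{n+1}+m_{n+1}\1_{\{\zeta=n+1\}}\mid\sK_n]$. Hence, on all of $\Omega$,
$$
(1-e^{-\gamma\delta})\,m_n\1_{\{n<\zeta\}}\leq\EE\big[e^{-\gamma\delta}(m_{n+1}-m_n)+M_T^q\1_{\{\zeta=n+1\}}\mid\sK_n\big].
$$
Let $i\leq j$ be bounded $\{\sK_n\}$-stopping times and let $A\in\sK_i$.
Sum over $i\leq n<j$, and use $m_j=M_T^q\1_{\{\zeta\leq j\}}+m_j\1_{\{j<\zeta\}}$. This gives
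\begin{equation}\label{e:iso}
\begin{aligned}
\EE\Big[\1_A\sum_{i\leq n<j}m_n\1_{\{n\leq\zeta\}}\Big]
&\leq C\,\EE\big[\1_A\big(M_T^q\1_{\{\zeta\leq j\}}+m_j\1_{\{j<\zeta\}}\big)\big]\\
&\leq C\,\EE\big[\1_A\big(m_i+m_j\1_{\{j<\zeta\}}\big)\big],
\end{aligned}
\end{equation}
where the last step is (b) with $\varrho=T_i$ and $\tau=T_j$.

(ii) On the $\sigma$-field generated by the $\{\sK_n\}$-adapted sequences, define a $\sigma$-finite measure $\fm$ by
$$
\int x\,d\fm:=\sum_{n\geq0}\EE\big[m_nx_n\1_{\{n\leq\zeta\}}\big].
$$
Let $\sD$ be the space of bounded adapted sequences that vanish from some deterministic index on.
Put $\nabla x_n:=x_n-x_{n-1}$, with $x_{-1}:=0$.

Suppose that $x\in\sD$ takes values in $\{0,1\}$. Write $\{n:x_n=1\}$ as the union of its successive maximal runs $[i_k,j_k)$.
If there is no $k$th run, set $i_k=j_k=n_0$ for a fixed large $n_0$.
Apply \eqref{e:iso} to $i_k$, $j_k$ and $A=\{i_k<n_0,\ i_k\leq\zeta\}$, and sum over $k$.
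We obtain $\int x\,d\fm\leq C\int|\nabla x|\,d\fm$.

For general $x\in\sD$, apply this to $\1_{\{|x|>s\}}$ and integrate over $s>0$.
Since $\int_0^\infty|\nabla\1_{\{|x|>s\}}|\,ds\leq|\nabla x|$, we get the case $r=1$ of
\begin{equation}\label{e:poin}
\|x\|_{L^r(\fm)}\leq C\,\|\nabla x\|_{L^r(\fm)}\quad\text{for } x\in\sD\text{ and } r\in\{1,q\}.
\end{equation}
The case $r=q$ follows by applying the case $r=1$ to $|x|^q$, because for each $\eps>0$,
$$
\big||x_n|^q-|x_{n-1}|^q\big|\leq\eps|x_n|^q+C_\eps|\nabla x_n|^q .
$$

(iii) Let $r\in\{1,q\}$, with conjugate exponent $r'\in\{\infty,p\}$.
Let $h$ be $\sH_T$-measurable and in $L^{r'}(M_T^q\,d\PP)$, with norm $\|h\|$ in that space.
By \eqref{e:poin}, $\nabla x\mapsto\EE[M_T^qh\,x_\zeta]$ is a well-defined linear functional on $\nabla\sD\subset L^r(\fm)$, of norm at most $C\|h\|$.
By the Hahn--Banach theorem, there is an adapted sequence $g$ with $\|g\|_{L^{r'}(\fm)}\leq C\|h\|$ and
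$$
\EE[M_T^qh\,x_\zeta]=\int g\,\nabla x\,d\fm\quad\text{for all } x\in\sD .
$$
Testing with sequences supported at a single index $n$ gives
$$
g_n=h\ \text{ on }\{n=\zeta\},\qquad m_ng_n=\EE[m_{n+1}g_{n+1}\mid\sK_n]\ \text{ on }\{n<\zeta\}.
$$
Set $g_n:=h$ on $\{n>\zeta\}$. Then $\{m_ng_n\}$ is a martingale.
Since $T_n=T$ eventually, the formula $P_{t\wedge T_n}:=\EE[m_ng_n\mid\sH_t]$ defines a local martingale $P$ on $[0,T]$ with $P_T=M_T^qh$.

Take $r=1$ and $h=1$, and put $G:=P/M^q$. Then $G_T=1$, and $|G|\leq e^{\gamma\delta}\|g\|_{L^\infty(\fm)}$ on every block. This is (c).

Take $r=q$ and $h=H/M_T^{q-1}$, and put $V:=P/M$. Then $V$ is a value process with $V_T=H$ and $V_{T_n}=M_{T_n}^{q-1}g_n$.
Since $(q-1)p=q$, we have $\|h\|=\|H\|_p$, and the left side of \eqref{e:lp} equals $\|g\|^p_{L^p(\fm)}$.
\end{proof}

\subsection{Integrability of the trading gains}

The process of Lemma \ref{L:dual} need not lie in $\sV^p$, because the number of blocks may be very large.
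We repair this by following $V$ only when $K$ has a fair chance of stopping soon, and by letting the portfolio decay at other times.

\begin{lemma}\label{L:repair}
Assume {\rm(b)}. For every $H\in L^p(\sH_T)$ there is $W\in\sV^p$ with $\|W\|_{\sV^p}\leq C\|H\|_p$ and $\|H-W_T\|_p\leq\frac12\|H\|_p$.
\end{lemma}

\begin{proof}
Let $V$ be given by Lemma \ref{L:dual}, and put $v_n:=V_{T_n}$.
We will choose a small $\eta\in(0,1)$ at the end. Constants that may depend on $\eta$ are written $C_\eta$.

(i) \emph{A decaying value process.} Let $\eps:=1/(2p)$ and $U:=\exp(-\eps N-(\eps+\eps^2/2)K)$.
Then $dU=-\eps U(dN+dK)$, so $U$ is a value process. Also $U^{2p}=Me^{-(1+\eps)K/2}$.
Put $U^n_t:=U_{t\vee T_n}/U_{T_n}$ and $u^n_t:=K_{t\vee T_n}-K_{T_n}$.
Since $M$ is a supermartingale, for every stopping time $\tau\leq T$,
\begin{equation}\label{e:U}
\EE\big[(U^n_\tau)^{2p}e^{u^n_\tau/2}\mid\sK_n\big]\leq1 .
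\end{equation}
By It\^o's formula, $(U^n)^{2p}e^{u^n/4}+(\frac14+\frac\eps2)\int(U^n)^{2p}e^{u^n/4}\,du^n$ is a positive local martingale.
Hence $\EE[\int_0^T(U^n)^{2p}e^{u^n/4}\,du^n\mid\sK_n]\leq4$.
For $s\in\{1,2\}$, H\"older's inequality gives
$$
\Big(\int_0^T(U^n)^s\,du^n\Big)^{2p/s}\leq C\int_0^T(U^n)^{2p}e^{u^n/4}\,du^n .
$$
As $\rho(U^n)=1+\eps(\int_0^T(U^n)^2\,du^n)^{1/2}+\eps\int_0^TU^n\,du^n$, we conclude that
\begin{equation}\label{e:rhoU}
\EE\big[\rho(U^n)^{2p}\mid\sK_n\big]\leq C .
\end{equation}

(ii) \emph{Splitting $H$ into blocks.} For $n\geq1$ define
$$
\Sigma^n_t:=V_{(t\vee T_{n-1})\wedge T_n}-v_{n-1}U^{n-1}_{t\wedge T_n},\qquad s_n:=\Sigma^n_T,\qquad b_n:=(\Sigma^n)^*+[\Sigma^n]_T^{1/2}.
$$
The value process $\Sigma^n$ vanishes up to $T_{n-1}$, is constant after $T_n$, and vanishes identically on $\{n>\zeta\}$.
Telescoping gives
\begin{equation}\label{e:tel}
H=v_0U^0_T+\sum_{n\geq1}s_nU^n_T .
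\end{equation}
By \eqref{e:U}, $\|s_n\|_p\leq\|v_n\1_{\{n\leq\zeta\}}\|_p+\|v_{n-1}\1_{\{n\leq\zeta\}}\|_p$.
Both $MV$ and $MU$ are martingales when stopped at $T_n$, so Lemma \ref{L:std}(i) applies to $\Sigma^n$. Together with \eqref{e:lp}, it yields
\begin{equation}\label{e:b}
\sum_{n\geq1}\EE[b_n^p]\leq C\|H\|_p^p .
\end{equation}

(iii) \emph{The part that we keep.} Let
$$
\Xi_n:=e^{-(K_T-K_{T_n})/6}\1_{\{n\leq\zeta\}},\qquad \pi^n_t:=\EE[\Xi_n\mid\sH_t].
$$
For each $s>0$, the sum $\sum_n\Xi_n^s$ is bounded by a constant, because $K_T-K_{T_n}\geq(\zeta-1-n)\delta$ for $n<\zeta$. Define
$$
\tau_n:=\inf\{t\in[T_{n-1},T_n]:\pi^n_t>\eta\},\qquad E_n:=\{\tau_n<\infty\}\in\sK_n,
$$
with $\inf\emptyset=\infty$. Since $\eta\1_{E_n}\leq\pi^n_{\tau_n\wedge T_n}$, we have $\eta\,\PP(E_n\mid\sK_k)\leq\EE[\Xi_n\mid\sK_k]$ for $k<n$.
So Lemma \ref{L:std}(iii) applies with $C_1=1+C/\eta$.

Let $J^n_t:=(\Sigma^n_{\tau_n}-\Sigma^n_{\tau_n-})\1_{\{\tau_n\leq t\}}$, with $\Sigma^n_{0-}:=0$. Then $|J^n|\leq b_n\1_{E_n}$.
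Let $\wt J^n$ and $D^n$ be the compensators of $J^n$ and $|J^n|$.
The variation of $\wt J^n$ is dominated by $D^n$, and $dD^n$ is carried by $(T_{n-1},T_n\wedge\tau_n]$.
Recall that the compensator $\wt A$ of an adapted increasing process $A$ satisfies $\|\wt A_T\|_p\leq p\|A_T\|_p$ \cite[Chapter VI]{DM}.
Therefore $\|D^n_T\|_p\leq p\|b_n\|_p$. By Lemma \ref{L:std}(iii) and \eqref{e:b}, we also have
\begin{equation}\label{e:car}
\Big\|\sum_{n\geq1}\big(b_n\1_{E_n}+D^n_T\big)\Big\|_p\leq(1+p)\Big\|\sum_{n\geq1}b_n\1_{E_n}\Big\|_p\leq C_\eta\|H\|_p .
\end{equation}
The martingale $J^n-\wt J^n$ has finite variation, so it is orthogonal to $N$ and is a value process. Hence so is
$$
\Phi^n_t:=\Sigma^n_t-\Sigma^n_{t\wedge\tau_n}+J^n_t-\wt J^n_t .
$$
It moves only during $(T_{n-1},T_n]$. The variable $s_n':=\Phi^n_T$ is $\sK_n$-measurable.
Since $K$ grows by at most $\delta$ on the block, $|s'_n|+\rho(\Phi^n)\leq C(b_n\1_{E_n}+D^n_T)$. Define
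$$
W:=v_0U^0+\sum_{n\geq1}\big(\Phi^n+s_n'(U^n-1)\big).
$$
The sum is finite on each $[0,T_k]$, so $W$ is a value process. Moreover,
$$
\rho(W)\leq|v_0|\,\rho(U^0)+C\sum_{n\geq1}\big(b_n\1_{E_n}+D^n_T\big)\rho(U^n).
$$
By Lemma \ref{L:std}(ii), \eqref{e:lp}, \eqref{e:rhoU} and \eqref{e:car}, we get $\|W\|_{\sV^p}\leq C_\eta\|H\|_p$.

(iv) \emph{The error.} By \eqref{e:tel}, $H-W_T=\sum_{n\geq1}e_nU^n_T$, where
$$
e_n:=s_n-s_n'=\Sigma^n_{T\wedge\tau_n}-J^n_T+\wt J^n_T
$$
is $\sK_n$-measurable and vanishes on $\{n>\zeta\}$.
Let $\Gamma^n_t:=\sup_{s\leq t}|\Sigma^n_s|\1_{\{s<\tau_n\}}$.
Then $|e_n|\leq\Gamma^n_T+D^n_T$, and so $\EE[|e_n|^p]\leq C\,\EE[b_n^p]$.

The measure $d\Gamma^n$ is carried by $(T_{n-1},T_n]\cap[0,\tau_n)$, where $\pi^n\leq\eta$.
The measure $dD^n$ is carried by $(T_{n-1},T_n\wedge\tau_n]$, where $\pi^n_-\leq\eta$.
Since $\Gamma^n$ is adapted and $D^n$ is predictable, optional and predictable projection give
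\begin{align*}
\EE\big[\Xi_n(\Gamma^n_T)^p\big]&=\EE\int_0^T\pi^n_t\,d(\Gamma^n_t)^p\leq\eta\,\EE[b_n^p],\\
\EE\big[\Xi_n(D^n_T)^p\big]&=\EE\int_0^T\pi^n_{t-}\,d(D^n_t)^p\leq\eta\,p^p\,\EE[b_n^p].
\end{align*}
Thus $\EE[\Xi_n|e_n|^p]\leq C\eta\,\EE[b_n^p]$.
Because $\sum_n\Xi_n^{q/p}$ is bounded, H\"older's inequality gives
$$
|H-W_T|^p\leq C\sum_{1\leq n\leq\zeta}\Xi_n^{-1}|e_n|^p(U^n_T)^p .
$$
On $\{n\leq\zeta\}$ we have $\Xi_n^{-3}=e^{u^n_T/2}$. So the Cauchy--Schwarz inequality, \eqref{e:U} and \eqref{e:b} yield
$$
\|H-W_T\|_p^p\leq C\sum_{n\geq1}\EE\big[\Xi_n|e_n|^p\big]^{1/2}\,\EE\big[|e_n|^p(U^n_T)^{2p}e^{u^n_T/2}\big]^{1/2}\leq C\sqrt\eta\,\|H\|_p^p .
$$
The last constant depends on neither $\eta$ nor $H$. It remains to choose $\eta$ with $C\sqrt\eta\leq2^{-p}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Assume (b). Lemma \ref{L:dual} gives (c).
Apply Lemma \ref{L:repair} to $H$, then to the remainder $H-W_T$, and so on.
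The resulting series converges in the Banach space $\sV^p$, and its sum has terminal value $H$. This proves (a).
\end{proof}

\subsection{Uniqueness and the initial value}

\begin{theorem}\label{T:dich}
Suppose that the conditions of Theorem \ref{T:main} hold.
\begin{enumerate}
\item[\rm(i)] If $M$ is a martingale and $M_T\in L^q$, then $V$ is unique and $V_t=M_t^{-1}\EE[M_TH\mid\sH_t]$. Moreover, \eqref{e:R} holds for $\{\sH_t\}$.
\item[\rm(ii)] Otherwise there is $V\in\sV^p$ with $V_T=0$ and $\EE[V_0]=1$.
So if $\sH_0$ is trivial, then for all $H\in L^p(\sH_T)$ and $x\in\RR$ there is $V\in\sV^p$ with $V_0=x$ and $V_T=H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $V\in\sV^p$ we have $M^*V^*\in L^1$, so $MV$ is a martingale. This gives the formula and uniqueness.
By the open mapping theorem, $\|V^*\|_p\leq C\|H\|_p$. For $A\in\sH_t$ and $H=\1_AM_T^{q-1}$ we obtain
$$
\EE[\1_AM_T^q]=\EE[\1_AM_tV_t]\leq C\|\1_AM_t\|_q\,\EE[\1_AM_T^q]^{1/p},
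$$
which is \eqref{e:R}.

(ii) Here $\EE[M^q_{T_n}]\to\infty$, since otherwise Doob's inequality would give $M^*\in L^q$.
So $h_n:=M_{T_n}^{q-1}/\EE[M_{T_n}^q]$ tends to $0$ in $L^p$.
Let $V^n_t:=\EE[M_{T_n}h_n\mid\sH_t]/M_{t\wedge T_n}$.
Applying Lemma \ref{L:std}(i) to the blocks $n,n-1,\dots,1$ shows that $V^n\in\sV^p$. Clearly $V^n_T=h_n$ and $\EE[V^n_0]=1$.
By (a) and the open mapping theorem, there are $W^n\in\sV^p$ with $W^n_T=h_n$ and $\|W^n\|_{\sV^p}\to0$.
For large $n$, a multiple of $V^n-W^n$ has the required properties.
\end{proof}

\begin{remark}\label{R:DMSSS}
Clearly \eqref{e:R} implies (b). Hence existence and uniqueness hold together if and only if $M$ is a martingale satisfying \eqref{e:R}.
For $p=2$ this recovers the theorem of \cite{DMSSS}.
\end{remark}

\section{Hedging in sub-diffusive markets}\label{S:5}

We return to the market of \S\ref{S:4.1}.

\subsection{Existence and uniqueness of optimal strategies}

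\begin{theorem}\label{T:suff}
Suppose that there are constants $k,c\geq0$ such that
$$
|\theta_t|^2\leq k+c\,w(T-t)\quad\text{for } t<T .
$$
Then $\EE[M_T]=1$. If $cp<2(p-1)^2$, then every $H\in L^p(\sF_T)$ has a unique F\"ollmer--Schweizer decomposition in $L^p$, and its value process is $\EE^*[H\mid\sF_t]$.
\end{theorem}

\begin{proof}
The process $\ol K:=k\ell+c\Lambda$ is finite and $\sigma(S)$-measurable, and $dK\leq d\ol K$.
So $\EE[M_T]=1$ by Theorem \ref{T:G}.
Since $M^qe^{-\gamma K}$ is an $\{\wt\sF_t\}$-supermartingale and $\ol K$ is $\wt\sF_0$-measurable,
$$
\EE[M_T^q\mid\wt\sF_t]\leq M_t^q\,e^{\gamma(\ol K_T-\ol K_t)}.
$$
The assumption on $p$ says that $\gamma c<1$. Choose $s>1$ with $s\gamma c<1$, and let $s'$ be its conjugate.
By H\"older's inequality and Lemma \ref{L:clock},
$$
\EE[M_T^q\mid\ol\sF_t]\leq M_t^q\,\EE\big[e^{s'\gamma kL_{T-a}}\big]^{1/s'}(1-s\gamma c)^{-1/s}.
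$$
Conditioning on $\sF_t$ gives \eqref{e:R}. Now apply Theorems \ref{T:main} and \ref{T:dich}.
\end{proof}

\begin{corollary}\label{C:bdd}
If $|\theta|^2\leq k$, then the conclusion of Theorem \ref{T:suff} holds for every $1<p<\infty$, and
$$
|V_t|^p\leq\EE\big[e^{\gamma kL_{T-a}}\big]^{p-1}\,\EE\big[|H|^p\mid\sF_t\big].
$$
In particular, every square-integrable claim has a unique optimal replicating strategy.
\end{corollary}

\begin{proof}
When $c=0$, the preceding proof gives \eqref{e:R} with $C=\EE[e^{\gamma kL_{T-a}}]$, without the use of H\"older's inequality.
The bound then follows from $V_t=M_t^{-1}\EE[M_TH\mid\sF_t]$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The hypotheses of \cite{ZC} make $\theta$ bounded. The integrability of strategies is required there stock by stock, and our strategy meets this requirement too.
Indeed, boundedness and ellipticity give $|\xi^{(i)}\wh\sS^{(i)}|\leq C|\beta|$, so it suffices to show that $A_t:=\int_0^t|\beta|\,d\ell$ has $A_T\in L^2$.
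After stopping we may assume that $A$ is bounded. By Lemma \ref{L:clock}(i),
$\EE\int_0^TA^2\,d\ell=\EE\int_0^T(\ell_T-\ell_t)\,d(A_t^2)\leq\EE[L_{T-a}]\,\EE[A_T^2]$.
Since $A_T^2=2\int_0^TA|\beta|\,d\ell$, the Cauchy--Schwarz inequality gives $\EE[A_T^2]\leq4\,\EE[L_{T-a}]\,\EE\int_0^T|\beta|^2\,d\ell$.
\item[(ii)] Let $|\theta|^2\equiv k>0$. Then the bound in Corollary \ref{C:bdd} is attained at $t=0$ by $H=M_T^{q-1}$.
Also $M_T$ is unbounded, so some $H\in L^1(\PP)$ is not $\QQ^*$-integrable. The pricing formula therefore does not extend to $p=1$.
\item[(iii)] The existence and uniqueness in the case $p=2$ of Theorem \ref{T:suff} also follow from \cite{DMSSS}, once \eqref{e:R} has been checked as above.
The existence statement in part (iii) of the next theorem lies outside the range of that result.
\end{enumerate}
\end{remark}

\subsection{The critical market price of risk}

For $c>0$, let $p_c$ be the unique root in $(1,\infty)$ of $cp=2(p-1)^2$.

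\begin{theorem}\label{T:tri}
Suppose that $\kappa=0$ and that $|\theta_t|^2=c\,w(T-t)$ for $t<T$.
\begin{enumerate}
\item[\rm(i)] If $p>p_c$, then every claim in $L^p$ has exactly one decomposition in $L^p$.
\item[\rm(ii)] If $p=p_c$, then every claim in $L^p$ has at most one decomposition in $L^p$, and some claim has none.
\item[\rm(iii)] If $1<p<p_c$, then for every $H\in L^p(\sF_T)$ and every $x\in\RR$ there is a decomposition of $H$ in $L^p$ with $H_0=x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three cases correspond to $\alpha:=\gamma c<1$, $\alpha=1$ and $\alpha>1$. Part (i) is contained in Theorem \ref{T:suff}.
Since $K=c\Lambda$ is $\sigma(S)$-measurable,
\begin{equation}\label{e:cond}
\EE[M_{T_n}^q\mid S]=e^{\gamma K_{T_n}},\qquad \EE[M_T^q\mid S]=e^{\alpha\Lambda_T}.
\end{equation}
By Lemma \ref{L:clock}(iii), $\Lambda_T$ is exponential with mean $1$.

(ii) Here $\gamma K=\Lambda$, and $\{T_n=T\}=\{\Lambda_T\leq\gamma n\delta\}$ for $n\geq1$. By \eqref{e:cond},
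$$
\EE\big[M_T^q\1_{\{T_n=T\}}\big]=\gamma n\delta,\qquad \EE\big[M_{T_n}^q\1_{\{T_n<T\}}\big]=1 .
$$
So condition (b) fails for $\varrho=0$ and $\tau=T_n$ with $n$ large, and some claim has no decomposition.
Now let $V\in\sV^p$ with $V_T=0$. Since $MV$ stopped at $T_n$ is a martingale,
$$
\EE\big|M_{t\wedge T_n}V_{t\wedge T_n}\big|\leq\EE\big[M_{T_n}|V_{T_n}|\1_{\{T_n<T\}}\big]\leq\big\|V^*\1_{\{T_n<T\}}\big\|_p\longrightarrow0 .
$$
By Fatou's lemma, $V\equiv0$.

(iii) Let $G^\alpha$ be as in Lemma \ref{L:clock}(ii). Then
$$
G^\alpha M^q=\big(G^\alpha e^{\alpha\Lambda}\big)\big(M^qe^{-\gamma K}\big)
$$
is the product of a local martingale of finite variation and a continuous local martingale. So it is an $\{\ol\sF_t\}$-local martingale.
Thus (c), and hence (b), holds for $\{\ol\sF_t\}$.
Condition (b) passes to the smaller filtration $\{\sF_t\}$ by conditioning, and Theorem \ref{T:main} gives existence.
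By \eqref{e:cond}, $\EE[M_T^q]=\infty$. Theorem \ref{T:dich}(ii) completes the proof.
\end{proof}

\begin{example}
Let $S$ be stable with $\phi(\lambda)=\lambda^s$ and $0<s<1$. Consider one stock with $\sigma\equiv1$ and
$$
\bar\mu(t)^2=\frac{c\,(T-t)^{-s}}{\Gamma(1-s)} .
$$
The measure $\QQ^*$ exists for every $c>0$, although Novikov's condition fails for $c\geq2$.
Since $p_1=2$, every square-integrable claim has an optimal strategy if and only if $c\neq1$.
For $c>1$, every initial capital starts an optimal strategy, so local risk minimization alone does not determine a price.
\end{example}

\subsection{Hedging when the clock is known}

In the filtration $\{\wt\sF_t\}$, every value process has the form $V_0+\int\xi\cdot d\wh\sS$. It is thus the wealth of a self-financing strategy with a random initial capital.
In \cite[\S5.3]{ZC}, such strategies are found for claims in $L^p$ with $p>2$.
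In contrast with Corollary \ref{C:bdd}, the endpoint can fail here.

\begin{prop}
Let $|\theta|^2\equiv k>0$, let $1<p<\infty$, and take $\sH_t=\wt\sF_t$.
Then every $H\in L^p(\wt\sF_T)$ is the terminal value of some $V\in\sV^p$ if and only if $\kappa>0$.
\end{prop}

\begin{proof}
If $\kappa>0$, then $K_T\leq kT/\kappa$, so (b) holds.
Conversely, assume (b). Take $\varrho=0$ and $\tau=T\1_{\{K_T\leq n\}}$, which is a stopping time because $K_T$ is $\wt\sF_0$-measurable.
We get $e^{\gamma K_T}\leq C$ on $\{K_T\leq n\}$ for every $n$. So $\ell_T$ is bounded, and $S_u\geq T-a$ a.s.\ for some $u>0$.
Then $u\phi(\lambda)\geq(T-a)\lambda$ for all $\lambda>0$, and $\kappa=\lim_{\lambda\to\infty}\phi(\lambda)/\lambda>0$.
\end{proof}

\end{document}
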